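# The Ordinary Weight Conjecture for classical groups at the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Robinson's Ordinary Weight Conjecture for every $2$-block of the general linear, unitary, symplectic and special orthogonal groups over finite fields of odd order. We also prove it for the principal $\ell$-blocks of special linear and unitary groups at the primes that may divide the order of the centre, and we obtain Dade's Conjecture for every $2$-block of $\mathrm{SO}_{2n+1}(q)$ with $q$ odd. The main tool is a formula for the weights of a wreath product, found by counting homomorphisms from surface groups. It reduces the conjecture to identities between theta series.

## 1. Introduction

The finest numerical local-global conjectures prescribe, for each $\ell$-block $B$ of a finite group, the number $k^d(B)$ of irreducible characters of defect $d$ in $B$. Dade's Conjecture [Dad92] does so through an alternating sum over chains of $\ell$-subgroups. Robinson's Ordinary Weight Conjecture [Rob96], [Rob04] equates $k^d(B)$ with a number of weights $m^d(B)$, which depends only on the fusion system and the Külshammer–Puig classes of $B$. Taken over all finite groups, it is equivalent to the projective form of Dade's Conjecture [Eat04]. The recent proof of Alperin's Weight Conjecture [OAI26] settles the sum of these equalities over $d$, but not the individual terms.

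For finite reductive groups in non-defining characteristic, Rossi replaced chains of $\ell$-subgroups by chains of $e$-split Levi subgroups. He proved the resulting formula for the unipotent characters of groups of types $\mathbf A$, $\mathbf B$ and $\mathbf C$ at odd primes [Ros23a]. He also showed that the $e$-local and $\ell$-local problems agree for odd good primes not dividing the order of the centre [Ros23b].

This paper concerns the primes that this approach leaves out for classical groups, namely the prime $2$ and the divisors of the order of the centre. At these primes we prove the $\ell$-local conjecture itself, in every rank.

**Theorem A.** *Let $q$ be an odd prime power and let $G$ be one of*
$$\mathrm{GL}_n(q),\quad \mathrm{GU}_n(q),\quad \mathrm{Sp}_{2n}(q),\quad \mathrm{SO}_{2n+1}(q),\quad \mathrm{SO}^\pm_{2n}(q).$$
*Then $k^d(B)=m^d(B)$ for every $2$-block $B$ of $G$ and every $d\geq0$.*

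As usual, we write $\mathrm{GL}_n(-q)$ and $\mathrm{SL}_n(-q)$ for the unitary groups.

**Theorem B.** *Let $q$ be a prime power, $\epsilon=\pm1$, and $\ell$ any prime dividing $q-\epsilon$. Then $k^d(B)=m^d(B)$ for the principal $\ell$-block $B$ of $\mathrm{SL}_n(\epsilon q)$ and every $d\ge0$.*

In odd dimension our formulas also give Dade's Conjecture in its original form. For a chain $\sigma$ of $2$-subgroups, $B_\sigma$ is the sum of the blocks of its stabiliser that induce to $B$.

**Theorem C.** *Let $q$ be odd and $n\geq1$. For every $2$-block $B$ of $\mathrm{SO}_{2n+1}(q)$ and every $d\ge 0$,*
$$\sum_\sigma(-1)^{|\sigma|}k^d(B_\sigma)=0,$$
*where $\sigma$ runs over the conjugacy classes of chains of $2$-subgroups starting at $1$.*

The closest earlier results are the following.

- Dade's Conjecture was proved for symmetric groups by Olsson–Uno [OU95] and An [An98], and for general linear and unitary groups by An [An01].
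- Kessar, Malle and Semeraro [KMS] proved cases of the Ordinary Weight Conjecture for groups of Lie type at odd primes. Some groups of small rank are treated in [KSST].
- At the prime $2$, the weights in Alperin's sense were counted by An [An92], [An93a], [An93b]. We use his classification of radical subgroups, as corrected by Feng, Yu and Zhang [FYZ].

The difficulty in passing from Alperin's weights to Robinson's is that the latter involve all irreducible characters of the radical subgroups, which are iterated wreath products. We avoid listing these characters. Instead, we show that the weight sums count certain homomorphisms from a surface group, with the genus separating the defects. The theory of covering spaces then gives a closed formula for wreath products (Theorem 3.4).

Counting such homomorphisms with characters goes back to Frobenius and Mednykh [Med78], and the exponential formula we use is standard [DM97]. The torus appears in Thévenaz's form of Alperin's conjecture [The93], and punctured tori appear in [OAI26].

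Theorems A and B use the main theorem of the preprint [OAI26], while Theorem C does not. We fall short of treating all finite reductive groups: spin groups, exceptional groups and the non-principal blocks of $\mathrm{SL}_n(\epsilon q)$ are not covered. We prove no refinement to character triples. Moreover, Theorem A does not by itself imply Dade's Conjecture for the same groups, because the equivalence in [Eat04] involves local subgroups as well.

### 1.1 Structure of the paper

Section 2 recalls the conjecture and fixes notation. Section 3 relates weights to surface groups and proves the formula for wreath products. In Section 4 we determine the generating functions for the weights of classical groups. In Section 5 we compute those for characters and prove the three theorems.

## 2. Notation and background material

Throughout, $\ell$ is a prime and $v$ is the $\ell$-adic valuation. The defect of $\chi\in\mathrm{Irr}(G)$ is $d(\chi)=v(|G|/\chi(1))$. For a set $\mathcal X$ of irreducible characters we put
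$$\mathbf k(\mathcal X)=\sum_{\chi\in\mathcal X}x^{d(\chi)}.$$
We write $\mathbf k(B)$ when $\mathcal X=\mathrm{Irr}(B)$, and $\mathbf k_0(G)$ when $B$ is the principal block. Let $k(G)$ be the number of irreducible characters of $G$, and $z(G)$ the number of those of defect zero.

### 2.1 Burnside rings

A virtual $H$-set $X$ is determined by its marks $X(K)$, the virtual numbers of fixed points of the subgroups $K\le H$. If $f$ is a conjugation-invariant function on subgroups, then $f(H,X)$ denotes the linear extension of $H/K\mapsto f(K)$. By Burnside's lemma,
$$k(H,X)=\frac1{|H|}\sum_{(h,h')}X(\langle h,h'\rangle).\tag{2.1}$$
Here and below, $(h,h')$ runs over the commuting pairs in $H$.

The tensor power $X^m$ is a virtual $H\wr\mathfrak S_m$-set. Its mark at $K$ is $\prod_iX(K_i)$, where $i$ runs over representatives of the $K$-orbits on $\{1,\dots,m\}$ and $K_i$ is the image in $H$ of the stabiliser of $i$.

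For $N\trianglelefteq H$, put $\mathrm{St}_N=\sum_\sigma(-1)^{|\sigma|}[H/H_\sigma]$, where $\sigma$ runs over the $H$-classes of chains $1=P_0<\dots<P_{|\sigma|}$ of $\ell$-subgroups of $N$. Using only normal chains, or only elementary abelian subgroups, gives the same element [KR89]. The following facts are standard consequences of [Qui78].

- **(S1)** $\mathrm{St}_H(K)=0$ whenever $K\le H$ and $O_\ell(K)\ne1$.
- **(S2)** $\mathrm{St}_{H\times H'}=\mathrm{St}_H\times\mathrm{St}_{H'}$, and $\mathrm{St}_{H^m}=(\mathrm{St}_H)^m$ as virtual $H\wr\mathfrak S_m$-sets.

**Lemma 2.1.** *For $N\trianglelefteq H$ we have*
$$\mathrm{St}_N=\sum_P\mathrm{Ind}_{N_H(P)}^H\mathrm{St}_{N_H(P)/P},$$
*where $P$ runs over the classes of $\ell$-subgroups of $H$ with $P\cap N=1$.*

*Proof.* The poset of $\ell$-subgroups properly containing $P$ is $N_H(P)$-homotopy equivalent to the poset of non-trivial $\ell$-subgroups of $N_H(P)/P$. So the mark of the right-hand side at $K$ is the alternating count of the chains of $K$-stable $\ell$-subgroups whose least term meets $N$ trivially. The count of all chains is $1$, since the trivial subgroup is a cone point. The remaining chains are those of the poset of $K$-stable $P$ with $P\cap N\ne1$. The map $P\mapsto P\cap N$ retracts this poset onto the $K$-stable non-trivial $\ell$-subgroups of $N$. ∎

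### 2.2 The Ordinary Weight Conjecture

If $H$ acts by outer automorphisms on an $\ell$-group $Q$, put
$$w(Q,H)=\sum_d x^d\,z\big(H,\mathrm{St}_H\times\mathrm{Irr}^d(Q)\big),$$
where $\mathrm{Irr}^d(Q)$ is the set of characters of defect $d$. For a block $B$ with fusion system $\mathcal F$, define
$$\mathbf m(B)=\sum_dm^d(B)x^d=\sum_Qw(Q,\mathrm{Out}_{\mathcal F}(Q)).$$
Here $Q$ runs over the classes of $\mathcal F$-centric subgroups, and $z$ counts the projective simple modules of the group algebra twisted by the Külshammer–Puig class of $Q$. The conjecture states that $\mathbf k(B)=\mathbf m(B)$; see [KLLS19, §2].

For the principal block of $G$ we write $\mathbf m_0(G)$. In this case there is no twist, and $Q$ runs over the $G$-classes of *centric* subgroups, those with $C_G(Q)=Z(Q)\times O_{\ell'}(C_G(Q))$. We set
$$\bar N_Q=N_G(Q)/O_{\ell'}(C_G(Q)),\qquad \mathrm{Out}_G(Q)=\bar N_Q/Q.$$
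By (S1), only the *centric radical* subgroups contribute, that is, those with $O_\ell(\mathrm{Out}_G(Q))=1$.

By [OAI26, Theorem 1.1], every block of every finite group has as many irreducible Brauer characters as classes of weights. We use two known consequences.

- **(W1)** $z(H)=k(H,\mathrm{St}_H)$ for every finite group $H$ [KR89].
- **(W2)** $\mathbf k(B)$ and $\mathbf m(B)$ agree at $x=1$. This is [KLLS19, Theorem 1.1] together with Brauer's formula for the number of characters in $B$.

To pass to normal subgroups, we keep track of linear characters. Let $\delta:G\to\Lambda$ be a homomorphism to a cyclic $\ell$-group, possibly trivial. Then $\hat\Lambda=\mathrm{Irr}(\Lambda)$ acts by multiplication on the characters of every subgroup of $G$. For $L\le\hat\Lambda$, define $w(Q,H)^L$, $\mathbf m_0(G)^L$ and $\mathbf k_0(G)^L$ by counting only the $L$-fixed characters of $Q$ or $G$. We regard these families as the marks of polynomials $w(Q,H)$, $\mathbf m_0(G)$ and $\mathbf k_0(G)$ over the rational Burnside ring of $\hat\Lambda$. The original polynomials are the marks at $L=1$.

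**Lemma 2.2.** *Writing $Y=\langle h,h'\rangle$, we have*
$$w(Q,H)^L=\frac1{|H|}\sum_{(h,h')}\mathrm{St}_H(Y)\,\mathbf k\big(\mathrm{Irr}(Q)^{Y\times L}\big).$$
*Only $\ell'$-groups $Y$ contribute, and $w$ is multiplicative on direct products.*

*Proof.* Applying (W1) to point stabilisers gives
$$z(H,X)=\sum_\sigma(-1)^{|\sigma|}k(H_\sigma,X^{P_\sigma}),$$
where $P_\sigma$ is the last term of $\sigma$. If $X$ is a multiple of $\mathrm{St}_H$, then (S1) gives $X^{P_\sigma}=0$ for $P_\sigma\neq1$. Hence $z(H,X)=k(H,X)$. Now use (2.1), (S1) and (S2). ∎

**Lemma 2.3.** *Let $H$ be $\mathrm{Sp}_{2k}(\ell)$ with $k\ge1$, or $\mathrm{GL}_k(\ell)$ with $k\geq2$. If $M$ is the natural module or its dual, then $k(H,\mathrm{St}_H\times M)=0$.*

*Proof.* We may compute $\mathrm{St}_H$ from the building [Qui78]. Fix $0\neq m\in M$. The vertices opposite to $\langle m\rangle$ form one $H_m$-orbit. Their stabiliser is $H_1=\mathrm{Sp}_{2k-2}(\ell)$ or $\mathrm{GL}_{k-1}(\ell)$, and their link is the building of $H_1$. Deleting them leaves an $H_m$-contractible complex. So $\mathrm{St}_H$ restricts to $-\mathrm{Ind}_{H_1}^{H_m}\mathrm{St}_{H_1}$.

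By (W1), the required number is $z(H)-z(H_1)$. Both terms are $1$ in the symplectic case and $\ell-1$ in the linear case. ∎

### 2.3 Generating functions

For a partition $\lambda$, let $d(\lambda)$ be the sum of the valuations of its hook lengths. Put
$$S(x,u)=\sum_\lambda x^{d(\lambda)}u^{|\lambda|},$$
and let $T(u)$ be the generating function of $\ell$-cores. The decomposition into core and quotient gives
$$S(x,u)=T(u)\,S(x,xu^\ell)^\ell.\tag{2.2}$$

We define an operator $\mathrm{Exp}$, taking sums to products, on series in $t$ without constant term. Let $\mathsf X$ be a transitive $\hat\Lambda$-set and $u$ a monomial divisible by $t$. If the $L$-orbits on $\mathsf X$ have length $r$, set
$$\mathrm{Exp}(\mathsf Xu)^L=S(x^r,u^r)^{|\mathsf X|/r}.$$
Thus $\mathrm{Exp}(\mathsf Xu)$ enumerates the maps $\lambda$ from $\mathsf X$ to partitions, with weight $\prod_{\xi\in \mathsf X} x^{d(\lambda(\xi))}u^{|\lambda(\xi)|}$. In particular, (2.2) reads
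$$T(u)=\mathrm{Exp}(u-\ell xu^\ell).$$

## 3. Weights and surface groups

### 3.1 Admissible homomorphisms

Let $\pi$ be the fundamental group of a closed oriented surface of genus $g\ge2$, with standard generators $\gamma_i,\gamma_i'$. Fix $\Delta\trianglelefteq\pi$ with $\pi/\Delta\cong\mathbb Z^2$. A homomorphism $\varphi$ from $\pi$ to a finite group is *admissible* if $\varphi(\Delta)$ is an $\ell$-group. If $\pi'\le\pi$ has finite index $j$, then $(\pi',\Delta\cap\pi')$ is a pair of the same kind, with $2g-2$ multiplied by $j$.

The cup product is a perfect pairing between homomorphisms $\eta:\pi\to\hat\Lambda$ and $\psi:\pi\to\Lambda$. It is given by
$$\langle\eta,\psi\rangle=\prod_i\eta(\gamma_i)(\psi(\gamma_i'))\cdot\eta(\gamma_i')(\psi(\gamma_i))^{-1}.$$
For a finite group $N$ with a map $\delta:N\to\Lambda$ and a virtual $N$-set $X$, put
$$I_{\pi,\eta}(N,X)=\frac1{|N|}\sum_{\varphi\ \text{admissible}}X(\varphi(\pi))\,\langle\eta,\delta\varphi\rangle.$$
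This is compatible with induction: $I_{\pi,\eta}(N,\mathrm{Ind}_K^NX)=I_{\pi,\eta}(K,X)$. We omit $\eta$ when it is trivial.

**Proposition 3.1.** *Let $R$ be a normal $\ell$-subgroup of $N$, and put $H=N/R$ and $L=\eta(\pi)$. Then $I_{\pi,\eta}(N,\mathrm{St}_H)$ is the value of $w(R,H)^L$ at $x=\ell^{2g-2}$.*

*Proof.* Suppose that $\varphi$ contributes. By (S1), the induced map $\pi\to H$ is trivial on $\Delta$ and has an $\ell'$-group as its image. It therefore corresponds to a commuting pair $(h,h')$ generating an $\ell'$-group $Y$. All its lifts to $N$ are admissible.

Lift $Y$ to a complement of $R$, on which $\delta$ is necessarily trivial. Let $\alpha_i,\beta_i\in Y$ be the images of $\gamma_i,\gamma_i'$. Define automorphisms of $\mathbb CR$ by
$$\theta_i(r)=\eta(\gamma_i)(\delta(r))\,{}^{\alpha_i}r,\qquad\theta_i'(r)=\eta(\gamma_i')(\delta(r))\,{}^{\beta_i}r.$$
The sum of $\langle\eta,\delta\varphi\rangle$ over the lifts is the coefficient of $1$ in $c_1\cdots c_g$, where
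$$c_i=\sum_{r,s\in R}r\,\theta_i(s)\,\theta_i'(r^{-1})\,s^{-1}.$$

Let $\mu\in\mathrm{Irr}(R)$. By Schur orthogonality, $c_i$ acts as zero in $\mu$ unless $\theta_i$ and $\theta_i'$ fix $\mu$. If they do, it acts as $(|R|/\mu(1))^2$ times the commutator of matrices implementing them.

Since $Y$ and $L$ have coprime orders, $\mu$ is fixed by all the $\theta_i$ and $\theta_i'$ exactly when it is fixed by $Y\times L$. The implementing matrices then form a projective representation of $Y\times L$ of $\ell$-power degree. Its cocycle is trivial, because $Y$ is an $\ell'$-group and $L$ is a cyclic $\ell$-group. So all the commutators are trivial, and the coefficient of $1$ is
$$|R|\sum_{\mu\in\mathrm{Irr}(R)^{Y\times L}}(|R|/\mu(1))^{2g-2}.$$
Summing over $(h,h')$ and applying Lemma 2.2 gives the result. ∎

### 3.2 Wreath products

Fix $\delta_0\in\Lambda$ with $\delta_0^2=1$. Extend $\delta$ to $N\wr\mathfrak S_m$ by using $\delta$ on each factor $N$ and sending transpositions to $\delta_0$.

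**Lemma 3.2.** *For every virtual $N$-set $X$,*
$$\sum_mI_{\pi,\eta}(N\wr\mathfrak S_m,X^m)\,t^m=\exp\Big(\sum_{\pi'}\varepsilon(\pi')\,I_{\pi',\eta|_{\pi'}}(N,X)\,\frac{t^{j}}{j}\Big).$$
*Here $\pi'$ runs over the subgroups of finite index $j$ such that $\Delta$ acts on $\pi/\pi'$ through an $\ell$-group. The sign $\varepsilon(\pi')$ is the pairing of $\eta$ with the sign character of $\pi/\pi'$, viewed as a map to $\langle\delta_0\rangle$.*

*Proof.* Admissibility, the mark of $X^m$ and the pairing all factor over the orbits of $\varphi(\pi)$ on $\{1,\dots,m\}$. So it suffices to count the transitive homomorphisms of each degree $j$.

Such a homomorphism $\varphi$ determines the stabiliser $\pi'$ of the point $1$ and a component $\psi:\pi'\to N$. Each pair $(\pi',\psi)$ arises $(j-1)!\,|N|^{j-1}$ times, and the mark of $X^j$ is $X(\psi(\pi'))$.

The map $\varphi$ is admissible exactly when $\Delta$ acts on $\pi/\pi'$ through an $\ell$-group and $\psi$ is admissible. Indeed, the kernel of that action is normal in $\pi$, so each of its components lies in a conjugate of $\psi(\Delta\cap\pi')$.

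Finally, $\delta\varphi$ is the product of the sign term and the corestriction of $\delta\psi$. The projection formula gives $\langle\eta,\delta\varphi\rangle=\varepsilon(\pi')\langle\eta|_{\pi'},\delta\psi\rangle$. ∎

Let $A_k$ be the elementary abelian group of order $\ell^k$ in its regular action. For a possibly empty sequence $c=(c_1,\dots,c_r)$ of positive integers, put
$$A_c=A_{c_1}\wr\dots\wr A_{c_r},\qquad|c|=\sum c_i,\qquad\mathrm{GL}_c=\prod\mathrm{GL}_{c_i}(\ell).$$
By [AF90, §2], every transitive radical $\ell$-subgroup of a symmetric group is conjugate to a unique $A_c$, and $N(A_c)/A_c=\mathrm{GL}_c$.

**Lemma 3.3.** *Let $P$ be a radical $\ell$-subgroup of $H\wr\mathfrak S_m$ with $P\cap H^m=1$. Then $P$ is conjugate to a product $\prod_cA_c^{m_c}\le\mathfrak S_m$. For every such product, the normaliser quotient in $H\wr\mathfrak S_m$ is $\prod_c(H\times\mathrm{GL}_c)\wr\mathfrak S_{m_c}$.*

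*Proof.* The group $C_{H^m}(P)$ is normal in $N(P)$. It is the product, over the orbits of $P$, of the groups $C_H(P_i)$, where $P_i$ is the image in $H$ of a point stabiliser. Since $Z(P_i)\le O_\ell(C_H(P_i))$, the hypotheses force $P_i=1$. Hence $P$ is conjugate into $\mathfrak S_m$.

For $P\le\mathfrak S_m$, the normaliser is $H^o\rtimes N_{\mathfrak S_m}(P)$, where $o$ is the number of orbits. It normalises the product of the transitive constituents of $P$, so a radical $P$ equals this product. It then normalises the product of the groups $O_\ell(N(P'))$, where $P'$ runs over the constituents and each normaliser is taken in the symmetric group of the orbit. So each constituent is radical, and [AF90] applies. ∎

**Theorem 3.4.** *Let $R$ be a normal $\ell$-subgroup of $N$ and $H=N/R$. Assume that $\delta_0=1$, or that $R$ is abelian and $\delta(R)=\Lambda$. Then the series*
$$W(R,H;t):=\prod_c\ \sum_{m\ge0}w\big((R\wr A_c)^m,(H\times\mathrm{GL}_c)\wr\mathfrak S_m\big)\,t^{m\ell^{|c|}}$$
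*is equal to $\mathrm{Exp}(w(R,H)\,t)$.*

*Proof.* Put $S'(x,t)=W(1,1;t)$, with $\Lambda$ trivial. Define $\mathrm{Exp}'$ in the same way as $\mathrm{Exp}$, with $S'$ in place of $S$. We first prove the theorem for $\mathrm{Exp}'$.

Fix $L\le\hat\Lambda$, choose $\eta$ with image $L$, and put $x=\ell^{2g-2}$. Apply Lemma 2.1 to $H^m\trianglelefteq H\wr\mathfrak S_m$, followed by Lemma 3.3 and Proposition 3.1. This gives
$$W(R,H;t)^L=\sum_mI_{\pi,\eta}\big(N\wr\mathfrak S_m,(\mathrm{St}_H)^m\big)t^m.$$
By Lemma 3.2 and Proposition 3.1, its logarithm is
$$\sum_{\pi'}\varepsilon(\pi')\,w(R,H)^{\eta(\pi')}(x^j)\,\frac{t^j}{j}.\tag{3.1}$$

We claim that the signs can be omitted. This is clear if $\delta_0=1$. Otherwise $\hat\Lambda$ acts freely on $\mathrm{Irr}(R)$, so only subgroups $\pi'\le\pi_0:=\ker\eta$ contribute. The sign character of $\pi/\pi'$ is then the product of a corestriction from $\pi_0$ and a character of $\pi/\pi_0$. The first factor pairs trivially with $\eta$ by the projection formula. So does the second, because the map from $\pi$ to the cyclic group $\pi/\pi_0$ factors through $\mathbb Z$, whose second cohomology vanishes.

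Now consider a term $\mathsf Xx^d$ of $w(R,H)$, with $\mathsf X$ transitive. Let $\pi_1$ be the kernel of the action of $\pi$ on $\mathsf X$. Its index $r$ is the length of the $L$-orbits on $\mathsf X$. The contribution of this term to (3.1) is
$$\frac{|\mathsf X|}r\sum_{\pi'\le\pi_1}\frac{(x^dt)^{r[\pi_1:\pi']}}{[\pi_1:\pi']}=\frac{|\mathsf X|}r\log S'\big(x^r,(x^dt)^r\big).$$
The last equality is (3.1) for $N=1$ and the surface group $\pi_1$. Since $g$ is arbitrary, we conclude that $W(R,H;t)=\mathrm{Exp}'(w(R,H)t)$.

It remains to show that $S'=S$. The factor of $W(1,1;t)$ indexed by the empty sequence is $\sum_mz(\mathfrak S_m)t^m=T(t)$. Grouping the other factors by $c_1$ gives
$$S'(x,t)=T(t)\prod_{k\ge1}W\big(A_k,\mathrm{GL}_k(\ell);t^{\ell^k}\big).$$
We have $w(A_1,\mathrm{GL}_1(\ell))=\ell x$, and $w(A_k,\mathrm{GL}_k(\ell))=0$ for $k\ge2$ by Lemma 2.3. Hence $S'$ satisfies (2.2), which has a unique solution with constant term $1$. ∎

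### 3.3 Normal subgroups

**Proposition 3.5.** *Suppose that $\delta:G\to\Lambda$ is surjective, with kernel $G_1$. Let $\mathbf f$ be $\mathbf k_0$ or $\mathbf m_0$. At $x=\ell^{2g-2}$ we have*
$$\mathbf f(G_1)=|\Lambda|^{1-2g}\sum_{\eta:\pi\to\hat\Lambda}\mathbf f(G)^{\eta(\pi)}.$$
*In particular, if $|\Lambda|=2$, then*
$$\mathbf f(G_1)=\frac{\mathbf f(G)^1-\mathbf f(G)^{\hat\Lambda}}{2x}+2\,\mathbf f(G)^{\hat\Lambda}.\tag{3.2}$$

*Proof.* The principal block of $G$ is the only block covering that of $G_1$. Suppose that $\chi$ has a stabiliser of order $r$ in $\hat\Lambda$. Its orbit lies above exactly $r$ characters of $G_1$, each of defect $d(\chi)-v(|\Lambda|/r)$, and $\chi$ is fixed by $r^{2g}$ of the maps $\eta$. This proves the formula for $\mathbf k_0$.

For $\mathbf m_0$, regard $\Lambda$ as a $G$-set through $\delta$. By Proposition 3.1 and the perfectness of the pairing, the right-hand side is
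$$\sum_QI_\pi\big(\bar N_Q,\mathrm{St}_{\mathrm{Out}_G(Q)}\times\Lambda\big),\tag{3.3}$$
where $Q$ runs over the classes of centric radical subgroups of $G$.

For such a $Q$, the group $Q_1=Q\cap G_1$ is centric in $G_1$. To see this, let $D$ be a $Q$-stable Sylow $\ell$-subgroup of $C_{G_1}(Q_1)$. The group $N_D(Q)$ acts trivially on $Q_1$ and on $Q/Q_1$. The automorphisms with this property form a normal $\ell$-subgroup of $\mathrm{Aut}_G(Q)$, so they are inner. Hence $N_D(Q)\le Q$, and therefore $D\le Q_1$.

Conversely, let $Q_1$ be centric in $G_1$. Put $\tilde N=N_G(Q_1)/O_{\ell'}(C_G(Q_1))$, and let $N_1$ be the kernel of $\delta$ on $\tilde N$. By Proposition 3.1, the $G$-conjugates of $Q_1$ contribute
$$I_\pi(\tilde N,\mathrm{St}_{N_1/Q_1}\times\Lambda)$$
to $\mathbf m_0(G_1)$. Expand this by Lemma 2.1. Only the radical subgroups $P$ of $\tilde N$ with $P\cap N_1=Q_1$ contribute, and they contain the normal $\ell$-subgroup $C_{\tilde N}(Q_1)$. By the Frattini argument, their classes correspond to the classes of centric radical subgroups $Q$ of $G$ with $Q\cap G_1=Q_1$, and $N_{\tilde N}(P)=\bar N_Q$. Summing over $Q_1$ gives (3.3). ∎

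## 4. Weights of classical groups

### 4.1 Centric radical subgroups

Let $G(V)$ be the full isometry group of a linear, unitary, symplectic or orthogonal space $V$. We distinguish four cases.

- **(A1)** $G(V)=\mathrm{GL}_n(\epsilon q)$ and $\ell\mid q-\epsilon$, with $4\mid q-\epsilon$ if $\ell=2$. Put $a=v(q-\epsilon)$, and let $Z$ be the group of scalars of $\ell$-power order.
- **(A2)** $G(V)=\mathrm{GL}_n(\epsilon q)$, $\ell=2$ and $4\mid q+\epsilon$. Put $a=v(q+\epsilon)$.
- **(C)** $V$ is symplectic, $\ell=2$ and $q$ is odd. Put $a=v(q^2-1)-1$.
- **(O)** $V$ is orthogonal, with $\ell$, $q$ and $a$ as in (C).

In each case $\delta$ is the $\ell$-part of the determinant. Thus $\Lambda$ is $Z$ in case (A1), is trivial in case (C), and has order $2$ otherwise.

Let $E_k$ be extraspecial of order $\ell^{1+2k}$, of exponent $\ell$ if $\ell$ is odd and of plus type if $\ell=2$. Put $E_0=1$. For $\ell=2$, we write $E_k^\pm$ for the two types. The following absolutely irreducible subgroups $R\le G(V_R)$ will be called *primitive*.

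| Case | $R$ | $\dim V_R$ | $\mathrm{Out}(R)$ | Classes |
|---|---|---|---|---|
| (A1) | $Z\circ E_k$, $k\ge0$ | $\ell^k$ | $\mathrm{Sp}_{2k}(\ell)$ | 1 |
| (A2) | $\{\pm1\}$ | $1$ | $1$ | 1 |
| (A2) | $SD_{2^{a+2}}\circ E_k$, $k\ge0$ | $2^{k+1}$ | $\mathrm{Sp}_{2k}(2)$ | 1 |
| (A2) | $E_1^-$, and $E_k^\pm$ for $k\ge2$ | $2^k$ | $\mathrm O^\pm_{2k}(2)$ | 1 each |
| (C), $a\ge3$ | $Q_{2^{a+1}}\circ E_k$, $k\ge0$ | $2^{k+1}$ | $\mathrm{Sp}_{2k}(2)$ | 1 |
| (C), $a\ge3$ | $E_k^-$, $k\ge1$ | $2^k$ | $\mathrm O^-_{2k}(2)$ | 2 |
| (C), $a=2$ | $E_k^-$, $k\ge1$ | $2^k$ | $\Omega^-_{2k}(2)$ | 1 |
| (O) | $\{\pm1\}$ | $1$ | $1$ | 1 for each type of line |
| (O), $a\ge3$ | $D_{2^{a+1}}\circ E_k$, $k\ge0$ | $2^{k+1}$ | $\mathrm{Sp}_{2k}(2)$ | 1 |
| (O), $a\ge3$ | $E_k^+$, $k\ge2$ | $2^k$ | $\mathrm O^+_{2k}(2)$ | 2 |
| (O), $a=2$ | $E_k^+$, $k\ge1$ | $2^k$ | $\Omega^+_{2k}(2)$ | 1 |

Here $\mathrm{Out}(R)$ stands for $\mathrm{Out}_{G(V_R)}(R)$. In case (O), the space $V_R$ has square Gram determinant whenever $\dim V_R>1$.

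**Proposition 4.1** (Alperin–Fong, An, Feng–Yu–Zhang). *Every centric radical subgroup of $G(V)$ is conjugate to a product*
$$Q=\prod_{(R,c)}(R\wr A_c)^{m_{R,c}}$$
*along a decomposition of $V$, which is orthogonal when $V$ carries a form. Here $R$ runs over the classes of primitive subgroups, and the pairs with $R=\{\pm1\}$ and $c_1=1$ are omitted. Each such product is centric, different multiplicities give non-conjugate subgroups, and*
$$\mathrm{Out}_{G(V)}(Q)=\prod_{(R,c)}(\mathrm{Out}(R)\times\mathrm{GL}_c)\wr\mathfrak S_{m_{R,c}}.$$

This is the centric radical part of the classification in [AF90], [An92], [An93a], [An93b] and [An94], in the corrected form of [FYZ, §3]. In those lists, centricity forces the multiplicity of each factor of symplectic type to be one. The condition $O_\ell(\mathrm{Out})=1$ then removes the factors that are not absolutely irreducible, since field or duality automorphisms give them a non-trivial central $\ell$-subgroup of $\mathrm{Out}$.

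### 4.2 The weight series

Put
$$\mathcal M=\sum_V\mathbf m_0(G(V))\,t^{\dim V},$$
summed over isometry classes. In case (O), we insert a factor $y$, with $y^2=1$, when the Gram determinant of $V$ is not a square.

We need the following $\hat\Lambda$-sets.

- $\mathsf F$ is the regular $\hat\Lambda$-set.
- In case (A1), for $k\ge1$, $\mathsf X_k$ is the set of faithful characters of $Z$, on which $\nu\in\hat\Lambda$ acts as multiplication by $\nu^{\ell^k}$.
- In case (A2), $\mathsf X$ is the set of non-linear irreducible characters of $SD_{2^{a+2}}$.

Rational coefficients denote trivial action. Finally, put
$$\vartheta=(2^{a-1}-1)x^at^2+\sum_{k\ge1}2^{a-2}x^{a+k}t^{2^{k+1}}.$$

**Proposition 4.2.** *We have $\mathcal M=\mathrm{Exp}(f+e)$, where*
$$\begin{aligned}
\text{(A1)}\quad&f=\mathsf Fx^at+\textstyle\sum_{k\ge1}\mathsf X_kx^{a+k}t^{\ell^k},\\
\text{(A2)}\quad&f=\mathsf F(xt-2x^3t^2+2x^{a+2}t^2)+\mathsf Xx^{a+1}t^2+\textstyle\sum_{k\ge1}2^{a-1}x^{a+k+1}t^{2^{k+1}},\\
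\text{(C)}\quad&f=2x^2t^2+4x^{a+1}t^2+\vartheta,\\
\text{(O)}\quad&f=\mathsf F(xt+xyt-4x^3t^2+2x^{a+1}t^2)-2x^2t^2+\vartheta.
\end{aligned}$$
*In case (A1) we have $e=0$. Otherwise $e=\sum_{k\ge2}e_kx^{2k+1}t^{2^k}$ for some rational numbers $e_k$.*

*Proof.* Swapping two copies of $V_R$ has determinant $(-1)^{\dim V_R}$. So $\delta_0=1$ unless $\ell=2$ and $\dim V_R=1$, in which case $R$ is abelian and $\delta(R)=\Lambda$. Hence Theorem 3.4 applies to $N=\bar N_R$.

By Proposition 4.1, $\mathcal M$ is the product of the series $W(R,\mathrm{Out}(R);t^{\dim V_R})$ with the omitted factors removed. For a non-square line, $t$ is replaced by $yt$. The omitted factors for one line multiply to $W(D_8,1;t^2)$, since $\{\pm1\}\wr A_1=D_8$. Therefore
$$f+e=\sum_Rw(R,\mathrm{Out}(R))\,t^{\dim V_R}-b\,(2\mathsf Fx^3+x^2)t^2,\tag{4.1}$$
with the same convention for $y$. Here $b=1$ in case (A2), $b=2$ in case (O), and $b=0$ otherwise. We evaluate the terms with Lemma 2.2, in which $Y$ is an $\ell'$-group.

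*The groups $Z\circ E_k$ with $k\ge1$.* Each faithful character of $Z$ lies below a unique character of $R$, of defect $a+k$. These characters are fixed by $\mathrm{Out}(R)$ and form the set $\mathsf X_k$. Each contributes $z(\mathrm{Sp}_{2k}(\ell))=1$. The remaining characters are linear, and the number fixed by $Y\times L$ is a constant multiple of $|M^Y|$, where $M$ is the natural module. They contribute $0$ by Lemma 2.3.

*The groups $D\circ E_k$ with $k\ge1$, where $D$ is dihedral, semidihedral or quaternion of order at least $16$.* Here $\delta$ is trivial on $R$. The characters that are non-trivial on the centre correspond to the $|D|/8$ faithful irreducible characters of $D$, and they have defect $v(|D|)+k-1$. They are distinguished by their restrictions to the cyclic maximal subgroup of $D$. This subgroup is characteristic in $R$, so $Y$ centralises it. Hence each of these characters contributes $1$.

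The other characters are those of $\bar R=\bar D\times M$, where $\bar D=D/Z(D)$. The group $Y$ acts trivially on $\bar R/Z(\bar R)$ and on $\Phi(\bar R)$, so
$$\bar R=C_{\bar R}(Y)\times[\bar R,Y],\qquad C_{\bar R}(Y)\cong\bar D\times M^Y.$$
The number of $Y$-fixed characters of a given degree is thus a constant multiple of $|M^Y|$. Again Lemma 2.3 gives $0$.

*The groups $E_k^\pm$ with $k\ge2$.* Here too $\delta$ is trivial on $R$. The linear characters have defect $2k+1$, and we collect their contributions in $e$. The faithful character contributes $z(\mathrm{Out}(R))x^{k+1}$.

The group $\Omega_{2k}^\pm(2)$ has exactly one character of defect zero, and $\mathrm O_{2k}^\pm(2)$ has none. So this term vanishes except when $a=2$ in cases (C) and (O). There it supplies the term of $\vartheta$ in degree $2^k$.

*The remaining groups.* If $\mathrm{Out}(R)=1$, then $w=\mathbf k(\mathrm{Irr}(R))$. This equals:

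- $\mathsf Fx^a$ for $Z$, and $\mathsf Fx$ for $\{\pm1\}$;
- $2\mathsf Fx^{a+2}+\mathsf Xx^{a+1}$ for $SD_{2^{a+2}}$;
- $4x^{a+1}+(2^{a-1}-1)x^a$ for $Q_{2^{a+1}}$;
- $2\mathsf Fx^{a+1}+(2^{a-1}-1)x^a$ for $D_{2^{a+1}}$.

For $R=Q_8$ we get $x^2$ when $\mathrm{Out}(R)=\mathfrak S_3$, by Lemma 2.3, and $3x^2+4x^3$ when $\mathrm{Out}(R)=C_3$. Substituting in (4.1) gives the stated formulas. ∎

## 5. Towards Theorems A, B and C

### 5.1 The character series

In the cases at hand, the principal $\ell$-block of a connected classical group is the union of the Lusztig series of the $\ell$-elements $s$ of the dual group. More generally, for $\ell=2$ the blocks correspond to the classes of semisimple elements of odd order; see [FS82] and [CE04, Theorem 21.14].

By Jordan decomposition [Lus88], the series of $s$ is in defect-preserving bijection with the characters of the centraliser of $s$ that lie above unipotent characters of its identity component. The component groups here have order at most $2$.

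Let $\mathcal K$ be defined like $\mathcal M$, with $\mathbf k_0$ in place of $\mathbf m_0$, with one modification. For an orthogonal space $V$ of even dimension, we sum over the $\mathrm O(V)$-classes of $2$-elements $s\in\mathrm{SO}(V)$ and count the characters of $C_{\mathrm O(V)}(s)$ lying above unipotent characters. The group $\hat\Lambda$ acts on these through the determinant.

For $V\ne0$ of even dimension, $\mathbf k_0(\mathrm{SO}(V))$ is obtained from this coefficient by formula (3.2). If $s$ has an eigenvalue $\pm1$, this is Clifford theory for $C_{\mathrm{SO}(V)}(s)\le C_{\mathrm O(V)}(s)$. If not, all the characters are $\hat\Lambda$-fixed and the class of $s$ splits into two $\mathrm{SO}(V)$-classes.

**Proposition 5.1.** *We have $\mathcal K=\mathrm{Exp}(f+e')$, with $f$ as in Proposition 4.2. Here $e'=0$ in cases (A1) and (A2), $e'=-4x^5t^4$ in case (C), and $e'=4x^5t^4$ in case (O).*

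*Proof.* Write $S(u)=S(x,u)$. The unipotent character of $\mathrm{GL}_m(q_1)$ labelled by $\lambda$ has defect $\sum_hv(q_1^h-1)$, summed over the hook lengths $h$. If $\ell\mid q_1-1$, with $4\mid q_1-1$ when $\ell=2$, this is $m\,v(q_1-1)+d(\lambda)$.

*Linear and unitary groups.* The characters of the principal block are labelled by maps from the set of $\epsilon q$-orbits of $\ell$-power roots of unity to partitions. The group $\hat\Lambda$ acts by multiplying the roots of unity [FS82].

In case (A1), the orbits of length $1$ form the set $\mathsf F$. An element $\zeta$ of order $\ell^{a+k}$, with $k\ge1$, has an orbit of length $\ell^k$, which is determined by $\zeta^{\ell^k}$. These orbits form a set isomorphic to $\mathsf X_k$, and each has weight $x^{a+k}t^{\ell^k}$. This gives $f$.

In case (A2), the eigenvalues $\pm1$ are interchanged. For them, an odd hook contributes $1$ to the defect and a hook of length $2h$ contributes $a+1+v(h)$. So each gives
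$$T(xt)\,S(x^{a+2}t^2)^2=\mathrm{Exp}(xt-2x^3t^2+2x^{a+2}t^2).$$
The orbits of length $2$ have weight $x^{a+1}t^2$. They form a set isomorphic to $\mathsf X$, as one sees by inducing characters from the cyclic maximal subgroup of $SD_{2^{a+2}}$. For $k\ge1$, the elements of order $2^{a+k+1}$ form $2^{a-1}$ orbits of length $2^{k+1}$. Each is stable under $\zeta\mapsto-\zeta$ and has weight $x^{a+k+1}t^{2^{k+1}}$. Again we obtain $f$.

*Unipotent characters of the other groups.* Assume first that $q\equiv1\pmod4$. For $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$, the unipotent characters are labelled by triples $(j,\lambda,\mu)$ with $j\geq0$ and $n=j(j+1)+|\lambda|+|\mu|$.

For $\mathrm{SO}^\pm_{2n}$ we have instead $j\in\mathbb Z$ and $n=j^2+|\lambda|+|\mu|$, and the type is $(-1)^j$. The triples $(j,\lambda,\mu)$ and $(-j,\mu,\lambda)$ are identified, and each degenerate triple $(0,\lambda,\lambda)$ labels two characters.

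Let $(X,X')$ be the corresponding symbol. By [Ols86], the $2$-part of $|G|/\rho(1)$ is that of
$$2^c\prod_{\text{hooks}}(q^h-1)\prod_{\text{cohooks}}(q^h+1).$$
The hooks are those of $\lambda$ and $\mu$. There are $\sum X+\sum X'-|X||X'|+|X\cap X'|$ cohooks of positive length. We have $c=\lfloor(|X|+|X'|-1)/2\rfloor-|X\cap X'|$, except that $c=0$ for a degenerate symbol. Finally,
$$n=\textstyle\sum X+\sum X'-\lfloor(|X|+|X'|-1)^2/4\rfloor.$$
Each cohook contributes $1$ to the defect, so
$$d(\rho)=\kappa+(a+1)(|\lambda|+|\mu|)+d(\lambda)+d(\mu).\tag{5.1}$$
Here $\kappa=2j(j+1)$ in types $\mathbf B$ and $\mathbf C$. In type $\mathbf D$, we have $\kappa=2j^2-1$ for non-degenerate triples and $\kappa=0$ for degenerate ones.

Replacing $q$ by $-q$ permutes the degree polynomials up to sign and multiplies the type of $\mathrm{SO}_{2n}$ by $(-1)^n$ [GM20]. Hence the count (5.1) holds for every odd $q$, provided that $(-1)^j$ is read as the square class of the Gram determinant.

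In $\mathrm O^\pm_{2n}$, a non-degenerate character has two extensions, whose defect is larger by one. A degenerate pair induces to one $\hat\Lambda$-fixed character of the same defect.

Put $u=xt$ and $S_0=S(x^{a+1}t^2)$, and weight rank $n$ by $t^{2n}$. Since $T(u)=\sum_{j\ge0}u^{j(j+1)/2}$, the generating functions for types $\mathbf B$ and $\mathbf C$ and for the even orthogonal groups are
$$U=T(u^4)S_0^2,\qquad U_{\mathrm O}^1=\Big(\sum_{j\in\mathbb Z}y^ju^{2j^2}\Big)S_0^2,\qquad U_{\mathrm O}^{\hat\Lambda}=S(x^2,x^{2a+2}t^4).$$

*Eigenvalues other than $\pm1$.* These are grouped into orbits under $q$-th powers and inversion. There are $2^{a-1}-1$ orbits of length $2$, each of weight $x^at^2$. For $k\ge1$ there are $2^{a-2}$ orbits of length $2^{k+1}$, each of weight $x^{a+k}t^{2^{k+1}}$. The corresponding orthogonal spaces have square Gram determinant. Together these eigenvalues give the factor $\Theta=\mathrm{Exp}(\vartheta)$.

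*Case (C).* Put $\phi(u)=\sum_{i\in\mathbb Z}u^{i^2}$, and recall Gauss's identity
$$T(u)^2=\phi(u)T(u^2).\tag{5.2}$$
The eigenvalues $1$ and $-1$ of $s\in\mathrm{SO}_{2n+1}(q)$ contribute $U$ and $U_{\mathrm O}^1$ with $y=1$. Hence
$$\mathcal K=T(u^4)\phi(u^2)S_0^4\Theta=T(u^2)^2S_0^4\Theta.$$
Since $T(u^2)=\mathrm{Exp}(x^2t^2-2x^5t^4)$, this is the claim.

*Case (O).* The even-dimensional spaces contribute $(U_{\mathrm O}^1)^2\Theta$ to $\mathcal K^1$. In odd dimension we have $\mathrm O(V)=\mathrm{SO}(V)\times\{\pm1\}$, and the dual of $\mathrm{SO}(V)$ is symplectic. These spaces therefore contribute $2u(1+y)U^2\Theta$.

Splitting $\phi(u)\phi(yu)=\sum_{i,j}y^ju^{i^2+j^2}$ according to the parity of $i+j$ gives
$$\phi(u)\phi(yu)=\Big(\sum_jy^ju^{2j^2}\Big)^2+2u(1+y)T(u^4)^2.$$
Together with (5.2), this yields
$$\mathcal K^1=\phi(u)\phi(yu)S_0^4\Theta=\frac{T(u)^2T(yu)^2}{T(u^2)^2}S_0^4\Theta.$$
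By (2.2), this is $\mathrm{Exp}(f+e')^1$.

Finally, $\mathcal K^{\hat\Lambda}=(U_{\mathrm O}^{\hat\Lambda})^2\Theta$. In $\mathrm{Exp}(f+e')^{\hat\Lambda}$, the terms $\mathsf F(xt+xyt-4x^3t^2)$ give
$$S(x^2,u^2)^2S(x^2,x^2u^4)^{-4}=T(u^2)^2,$$
and the terms $-2x^2t^2+4x^5t^4$ give $T(u^2)^{-2}$. These cancel, and the remaining terms give $\mathcal K^{\hat\Lambda}$. ∎

**Corollary 5.2.** *In all four cases, $\mathcal M=\mathcal K$.*

*Proof.* We have $\mathcal M=\mathcal K\cdot\mathrm{Exp}(e-e')$. Suppose that $e\ne e'$, and let $c\,x^{2k+1}t^{2^k}$ be the lowest term of $e-e'$. In cases (A2) and (C), this is also the lowest term of $\mathcal M^1-\mathcal K^1$, which contradicts (W2). In case (O), the coefficient of $t^{2^k+1}$ in $\mathcal M^1-\mathcal K^1$ is $2c\,x^{2k+2}(1+y)$. This contradicts (W2) for the orthogonal groups of dimension $2^k+1$. ∎

**Remark 5.3.** The value $e_2=-4$ in case (C) can be checked directly when $a\geq3$. For $\mathrm O_4^-(2)\cong\mathfrak S_5$, the marks of $\mathrm{St}$ at $1$, $C_3$ and $C_5$ are $16$, $-2$ and $1$. By Lemma 2.2, each of the two classes of $E_2^-$ contributes
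$$\tfrac1{120}(16\cdot16-80\cdot2\cdot4+144)=-2.$$

### 5.2 Proof of Theorems A and B

*Proof of Theorem A.* Corollary 5.2 proves the conjecture for the principal blocks of $\mathrm{GL}_n(\pm q)$, $\mathrm{Sp}_{2n}(q)$ and $\mathrm O_{2n+1}(q)$. Dividing by $2x$ gives it for $\mathrm{SO}_{2n+1}(q)$. For $\mathrm{SO}^\pm_{2n}(q)$, the polynomials $\mathbf m_0$ and $\mathbf k_0$ are obtained from $\mathcal M$ and $\mathcal K$ by the same formula (3.2), so they agree.

Now let $B$ correspond to a semisimple element $s$ of odd order. The centraliser of $s$ is a Levi subgroup of the dual group. Let $G_s\le G$ be the group of rational points of the dual Levi subgroup. It is a direct product of groups from the list in Theorem A, over extensions of $\mathbb F_q$.

By [BDR17, Theorem 7.7], $B$ is splendidly Rickard equivalent to the twist of the principal block of $G_s$ by a linear character. Such an equivalence preserves the defects of characters. By [BP], it also preserves the fusion system and the Külshammer–Puig classes. Hence
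$$\mathbf k(B)=\mathbf k_0(G_s),\qquad\mathbf m(B)=\mathbf m_0(G_s).$$
Both polynomials are multiplicative on direct products, since centric radical subgroups of a product are products and Lemma 2.2 applies. So they are equal. ∎

*Proof of Theorem B.* Let $G=\mathrm{GL}_n(\epsilon q)$ and $G_1=\ker\delta$. Corollary 5.2 and Proposition 3.5 give $\mathbf k_0(G_1)=\mathbf m_0(G_1)$.

The group $\mathrm{SL}_n(\epsilon q)$ has $\ell'$-index in $G_1$. A Sylow $\ell$-subgroup of $G$ has an irreducible summand of $\ell$-power dimension on $V$, which is non-degenerate in the unitary case. The scalars of $\ell'$-order on this summand centralise the Sylow subgroup, and their determinants exhaust $\det(G_1)$. Thus
$$G_1=\mathrm{SL}_n(\epsilon q)\,C_{G_1}(D)$$
for a Sylow $\ell$-subgroup $D$ of $G_1$. So the two groups have the same fusion system. By [Alp76] and [Dad77], restriction is a bijection between the characters of their principal blocks. ∎

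### 5.3 Proof of Theorem C

*Proof of Theorem C.* We take $\Lambda=1$ and use Jordan decomposition for the full orthogonal groups [AMR96]. Each character of $\mathrm O(V)$ has a semisimple parameter. Record the eigenvalues other than $1$ of its odd-order part by a monomial, with one variable for each orbit of eigenvalues. We call this monomial the *label*. It is constant on blocks, and in odd dimension it determines the block.

Suppose that $K\le\mathrm O(V)$ stabilises an orthogonal decomposition $V=\bigoplus V_i$ and contains $\prod\mathrm O(V_i)$. Block induction from $K$ to $\mathrm O(V)$ is then defined. The label of the induced block is the product of the labels of a covered block of $\prod\mathrm O(V_i)$. This is the theorem of Broué and Michel [BM89], in the form for disconnected groups given in [BDR17, §4].

Let $F(K)$ be the sum, over $\chi\in\mathrm{Irr}(K)$, of $x^{d(\chi)}$ times the label of the block induced from that of $\chi$. Only subgroups $K$ of this kind occur below. The description of the characters of a wreath product gives
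$$\sum_mF(K\wr\mathfrak S_m)t^m=\mathrm{Exp}(F(K)t).$$
Both sides turn sums of $\mathrm O(V)$-sets into products, so the formula extends to tensor powers of virtual sets.

For $V\ne0$, put $\mathrm{Dec}_V=\sum_\sigma(-1)^{|\sigma|}[\mathrm O(V)/\mathrm O(V)_\sigma]$. Here $\sigma$ runs over the classes of chains of successively finer orthogonal decompositions starting at $\{V\}$. The refinements of a decomposition form the product of the corresponding posets for its summands. So the argument of Lemma 2.1 gives
$$1=\sum\mathrm{Ind}\Big(\prod_{V'}(\mathrm{Dec}_{V'})^{m_{V'}}\Big),$$
summed over the classes of decompositions, where $m_{V'}$ is the number of summands isometric to $V'$. Applying $F$, and inserting $y$ as before, we obtain
$$\sum_VF(\mathrm O(V))t^{\dim V}=\mathrm{Exp}\Big(\sum_{V\neq0}F(\mathrm O(V),\mathrm{Dec}_V)t^{\dim V}\Big).\tag{5.3}$$

By Jordan decomposition, the left-hand side is $\mathcal K^1$ times a series in $t^2$, which accounts for the eigenvalues whose order is not a power of $2$. By Proposition 5.1, it is therefore the exponential of $2x(1+y)t$ plus a series in $t^2$. Since $\mathrm{Exp}$ is injective, (5.3) shows that
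$$F(\mathrm O(V),\mathrm{Dec}_V)=0\qquad\text{whenever }\dim V\ge3\text{ is odd}.$$

For such $V$ we have $\mathrm O(V)=\mathrm{SO}(V)\times\{\pm1\}$. Send a non-trivial elementary abelian $2$-subgroup of $\mathrm{SO}(V)$ to its eigenspace decomposition, and send a proper decomposition to its group of sign changes of determinant $1$. These maps are inverse equivariant homotopy equivalences, so $\mathrm{Dec}_V=\mathrm{St}_{\mathrm{SO}(V)}$. Dividing by $2x$ and taking the coefficient of $x^d$ times the label of $B$ gives the required sum. ∎
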